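\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{braket}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{def*}{Definition}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Quantum Computing Algebra (QCA) with gates of optimal grade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum Computing Algebra (QCA) represents $n$ qubits in a geometric algebra with $n$ Witt pairs. Under its rule for tensor products, a gate acting on a single qubit can have grade $2n-1$. We minimize this grade over all ways of identifying the spinor space with $n$ qubits and show that the minimum is $\sqrt{8n/3}+O(n^{1/4})$. The upper bound is reached by blades built from a Steiner triple system, with no additional generators. The lower bound holds for arbitrary multivectors.

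The same encoding is asymptotically optimal for gates on $m$ qubits whenever $m=o(\sqrt n)$. For encodings by blades we also determine, with the sharp constant, how the grade falls when generators are added. As an application, we write the $n$-player Eisert--Wilkens--Lewenstein protocol with gates of grade $O(\sqrt n)$.
\end{abstract}
\maketitle

\section{Introduction}

Geometric algebra (GA) places the states and the gates of a quantum register in one algebra, so that a circuit is evaluated by the geometric product alone. The multiparticle approach uses three vectors per qubit \cite{SCH}. The approach through the \emph{Witt} basis \cite{HNV} uses two, which is the least possible. Its real forms are the Quantum Register Algebra \cite{QRA} and the Quantum Computing Algebra (QCA) of Hrdina, Hildenbrand and Rettig \cite{QCA}.

The saving has a cost. Witt generators of different qubits anticommute, so tensor products have to be corrected, either by the sign rule of \cite{HNV} and \cite[Theorem 1]{QCA} or, equivalently, by Jordan--Wigner strings \cite{JW}. A gate on the last of $n$ qubits then has grade $2n-1$, almost that of the pseudoscalar. The grade is the degree of the gate as a polynomial in the Witt generators. In fermionic terms it is the order of the interaction that realizes the gate.

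We show that most of this cost can be avoided. In the same algebra, the qubits can be chosen so that tensor products are geometric products without signs and every one-qubit gate has grade at most
\[
\sqrt{8n/3}+O(n^{1/4}).
\]
No choice of qubits gives less than $\sqrt{8n/3}-1$. Theorem \ref{main} contains these two bounds and their extension to gates on several qubits. Theorem \ref{trade} shows that, for encodings by blades, $r$ additional generators divide the optimal grade by $\sqrt{r+1}$, to leading order. Since the optimal construction is meant for large $n$, we also give a closed formula of grade at most $4\lceil\sqrt n\rceil-2$ that can be used for every $n$.

Work on fermion-to-qubit mappings has mainly treated the opposite problem, which is to write each generator on few qubits. There the optimal order is $\log n$, attained by the Bravyi--Kitaev transformation \cite{BK} and, with the best constant, by ternary trees \cite{JKMN,Vl}. These mappings do not help here: Section \ref{parallel} shows that all of them have a one-qubit gate of grade at least $4n/3$. We know of no earlier encoding on $2n$ generators with sublinear grade.

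Two other lines of work are close to ours. Slote, Volberg and Zhang \cite[Theorem 4]{SVZ} count anticommuting pairs to show that a large anticommuting family of Pauli strings cannot have both small weight and a small load on every qubit. For encodings by blades, our lower bound for one-qubit gates reduces to a count of that kind. What we add is its extension to arbitrary multivectors and to gates on several qubits, and a construction that meets it. The construction uses the correspondence between binary matrix factorizations and odd covers of a graph by complete tripartite graphs; see Buchanan et al.\ \cite{Odd}. That work minimizes the number of graphs in a cover, whereas we need the least number together with the least size.

\section{From Dirac formalism to encodings in geometric algebra}

Let $\C_N$ be the complex Clifford algebra with anticommuting generators $\gamma_1,\dots,\gamma_N$, where $\gamma_b^2=1$. The antilinear map $\dagger$ reverses products and fixes the generators. For a set $S$ of indices, the basis blade $\gamma_S$ is the ordered product of the $\gamma_b$, $b\in S$. Basis blades are orthonormal for $(A,B)=[A^\dagger B]_0$, where $[\,\cdot\,]_0$ is the scalar part, and
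\begin{equation}\label{comm}
\gamma_S\gamma_T=(-1)^{|S||T|+|S\cap T|}\gamma_T\gamma_S .
\end{equation}
The \emph{grade} $\gr A$ of a multivector is the largest $|S|$ for which $\gamma_S$ occurs in $A$. It satisfies $\gr(AB)\le\gr A+\gr B$.

QCA is the real algebra of signature $(n+2,n)$. It has vectors $e_j^\pm$ with $(e_j^\pm)^2=\pm1$ and Witt pairs
\[
f_j=\tfrac12(e_j^++e_j^-),\qquad f_j^\dagger=\tfrac12(e_j^+-e_j^-),\qquad j=1,\dots,n .
\]
The product of its two remaining basis vectors is the complex unit $i$. States and gates lie in the subalgebra generated by $i$ and the Witt pairs. This subalgebra is $\C_{2n}$, with $\gamma_{2j-1}=e_j^+$ and $\gamma_{2j}=-ie_j^-$. We count $i$ as a scalar. Counting it as a bivector would raise grades by at most $2$.

\begin{def*}
An \emph{encoding} of $n$ qubits in $\C_N$ is a family of self-adjoint multivectors $X_j,Z_j$, $j=1,\dots,n$, such that $X_j^2=Z_j^2=1$, $X_jZ_j=-Z_jX_j$, and elements with different indices commute. It is a \emph{blade encoding} if all $X_j,Z_j$ are scalar multiples of basis blades.
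\end{def*}

Put $Y_j=iX_jZ_j$. A \emph{Pauli string} is a product $P=P_1\cdots P_n$ with $P_j\in\{1,X_j,Y_j,Z_j\}$. Its \emph{weight} $w(P)$ is the number of factors different from $1$. A string other than $1$ anticommutes with an invertible element, so its scalar part vanishes. Hence the $4^n$ strings are orthonormal, and for $N=2n$ they form a basis of the algebra.

For $N=2n$, an encoding is therefore the same thing as an isomorphism from the $2^n\times2^n$ matrices onto $\C_{2n}$ that respects adjoints. Every orthonormal basis of the spinor space, labelled by bit strings, gives an encoding, and every encoding arises in this way.

Let $g_m$ be the largest grade of a gate that acts on at most $m$ qubits. Equivalently, it is the largest grade of a Pauli string of weight at most $m$. In particular $g_m\le mg_1$. We write $\kappa_m(n)$ for the minimum of $g_m$ over all encodings of $n$ qubits in $\C_{2n}$. We write $\kappa_{xz}(n)$ for the minimum, over the same encodings, of the largest grade among the $X_j$ and $Z_j$ alone.

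\subsection{The even lift}
Adjoin a generator $\gamma_0$ and put $V=\{0,1,\dots,N\}$. The standard map $\gamma_b\mapsto i\gamma_0\gamma_b$ identifies $\C_N$ with the even part of the enlarged algebra, and it respects $\dagger$ and the inner product. Up to a phase, it sends $\gamma_S$ to $\gamma_S$ if $|S|$ is even and to $\gamma_{S\cup\{0\}}$ if $|S|$ is odd. So this \emph{lift} raises the grade of any multivector by $0$ or $1$. We use it only in proofs.

\subsection{Blades as sets}
Blade encodings can be handled combinatorially; compare the description of the Pauli group in \cite{AT}. Identify subsets of $V$ with vectors in $\F_2^V$, so that $x+z$ is the symmetric difference and $x\cdot z=|x\cap z|\bmod 2$. Let $E(W)$ be the space of even subsets of $W\subseteq V$. The form is alternating on $E(W)$, and it is nondegenerate there when $|W|$ is odd.

A \emph{symplectic system} is a list of pairs $(x_j,z_j)$ of even sets with
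\[
x_j\cdot z_l=\delta_{jl},\qquad x_j\cdot x_l=z_j\cdot z_l=0 .
\]
By \eqref{comm}, the lift of a blade encoding determines a symplectic system. Conversely, a symplectic system gives the lifted encoding
\[
X_j=i^{|x_j|/2}\gamma_{x_j},\qquad Z_j=i^{|z_j|/2}\gamma_{z_j}.
\]
The lifted grades of $X_j,Z_j,Y_j$ are $|x_j|$, $|z_j|$, $|x_j+z_j|$. We call the largest of these three numbers the \emph{width} of the pair.

Write $x\wedge z=xz^T+zx^T$. This matrix over $\F_2$ is bilinear in $x,z$, and $x\wedge x=0$. It is the adjacency matrix of the complete tripartite graph with parts $x\setminus z$, $z\setminus x$ and $x\cap z$. Let $K_W$ be the adjacency matrix of the complete graph on $W$. The next lemma is standard linear algebra; compare \cite{Odd}.

\begin{lemma}\label{cover}
Let $|W|=2d+1$. Then $d$ pairs $(x_j,z_j)$ of subsets of $W$ form a symplectic basis of $E(W)$ if and only if $\sum_j x_j\wedge z_j=K_W$.
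\end{lemma}

\begin{proof}
Put $\Omega=\sum_jx_j\wedge z_j$, so that
\[
\Omega y=\sum_j\big((z_j\cdot y)x_j+(x_j\cdot y)z_j\big).
\]
On $\F_2^W$, the matrix $K_W$ fixes every even set and annihilates the odd set $W$. For a symplectic basis, $\Omega$ does the same, so $\Omega=K_W$.

Conversely, let $\Omega=K_W$. Its image $E(W)$ has dimension $2d$ and lies in the span of the $2d$ given vectors. These vectors are therefore a basis of $E(W)$. Comparing coefficients in $\Omega x_l=x_l$ and $\Omega z_l=z_l$ gives the symplectic relations.
\end{proof}

\section{Gates of low grade in QCA}

\subsection{Serial and parallel gates}\label{parallel}
Any encoding in $\C_{2n}$ carries the whole Dirac calculus. Put
\[
F_j=\tfrac12(X_j+iY_j),\qquad I=\prod_j\tfrac12(1+Z_j),\qquad
\ket{b_1\cdots b_n}=X_1^{b_1}\cdots X_n^{b_n}I .
\]
These kets are orthonormal for $2^n[\psi^\dagger\phi]_0$. On the $j$th qubit, the elements $F_jF_j^\dagger$, $F_j$, $F_j^\dagger$, $F_j^\dagger F_j$ act as $\ket0\!\bra0$, $\ket0\!\bra1$, $\ket1\!\bra0$, $\ket1\!\bra1$. Elements with different indices commute. Thus $\lambda_1\otimes\cdots\otimes\lambda_n$ is represented by the geometric product of its factors, with no sign, and serial composition is the geometric product as well.

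The kets and the sign rule of \cite{QCA} correspond to the Jordan--Wigner encoding
\begin{equation}\label{jw}
\bar Z_j=f_jf_j^\dagger-f_j^\dagger f_j=-e_j^+e_j^-,\qquad
\bar X_j=\bar Z_1\cdots\bar Z_{j-1}(f_j+f_j^\dagger),
\end{equation}
for which $g_1=2n-1$. This value is forced if the last qubit is added without changing the others. Indeed, if the first $n-1$ qubits lie in $\C_{2n-2}$, then they generate it. The last qubit then spans the commutant of $\C_{2n-2}$, which contains $\bar X_n$.

Ternary-tree encodings, which include the parity and Bravyi--Kitaev encodings \cite{Bonsai}, are not much better. In them the qubits are the inner nodes of a ternary tree, and the generators are the Pauli strings along the paths to all leaves but one. Consider the parent of the omitted leaf, and let its other two branches have $b$ and $c$ leaves. Both numbers are odd. The three Pauli gates of this qubit anticommute with $b+c$, $b$ and $c$ generators. By \eqref{comm}, their grades are $b+c$, $2n-b$ and $2n-c$. These add up to $4n$, so $g_1\ge4n/3$.

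Our main result is that the true order is $\sqrt n$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $1\le m\le n$,
\begin{align}
\sqrt{\frac{8n+4}{3}}-1&\le\kappa_1(n)\le\sqrt{\frac{8n}{3}}+Cn^{1/4},\label{m1}\\
\frac{m\sqrt{8n/3}}{1+m\sqrt{6/n}}-1&\le\kappa_m(n)\le m\Big(\sqrt{\frac{8n}{3}}+Cn^{1/4}\Big),\label{m2}\\
\sqrt{2n+1}-1&\le\kappa_{xz}(n)\le\sqrt{2n}+Cn^{1/4}.\label{m3}
\end{align}
The upper bounds are attained by blade encodings. A single encoding attains \eqref{m1} and \eqref{m2} for all $m$.
\end{thm}

So $\kappa_m(n)=(1+o(1))\,m\sqrt{8n/3}$ when $m=o(\sqrt n)$. Since no grade exceeds $2n$, the order of $\kappa_m(n)$ is $\min\{n,m\sqrt n\}$ for every $m$. We prove the lower bounds in Section \ref{lower} and the upper bounds in Section \ref{upper}, after a simple construction that already has the right order.

\subsection{Shortening the Jordan--Wigner string}\label{simple}
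The following encoding is a linear change of the computational basis, as in \cite{SW}. It uses the familiar square-root decomposition of prefix sums.

\begin{prop}\label{stride}
Fix $1\le s\le n$ and put $\bar X_l=1$ for $l\le0$. Then
\[
X_j=\bar X_{j-s}\bar X_j,\qquad
Z_j=\bar Z_j\bar Z_{j+s}\bar Z_{j+2s}\cdots\quad(\text{indices at most }n)
\]
is a blade encoding with $g_1\le2s+2\lceil n/s\rceil-2$. For $s=\lceil\sqrt n\rceil$ this gives $g_1\le4\lceil\sqrt n\rceil-2$.
\end{prop}

\begin{proof}
The $\bar X_j$ are commuting self-adjoint involutions, and so are the $\bar Z_j$. Hence the same holds for the $X_j$ and for the $Z_j$. The elements $X_j$ and $Z_l$ anticommute exactly when the progression $l,l+s,l+2s,\dots$ contains just one of $j-s$ and $j$. This happens only for $j=l$.

For $j>s$, formula \eqref{jw} gives
\[
X_j=(f_{j-s}^\dagger-f_{j-s})\,\bar Z_{j-s+1}\cdots\bar Z_{j-1}\,(f_j+f_j^\dagger),
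\]
which has grade $2s$. For $j\le s$ the grade is $2j-1$. The grade of $Z_j$ is at most $2\lceil n/s\rceil$. The blades $X_j$ and $Z_j$ share the generator $e_j^+$, so $\gr Y_j\le\gr X_j+\gr Z_j-2$.
\end{proof}

Here $I=\prod_jf_jf_j^\dagger$, and the kets are those of \cite{QCA} with new labels. For example, $n=4$ and $s=2$ give
\begin{align*}
X_1&=e_1^+,&X_2&=\bar Z_1e_2^+,&X_3&=-e_1^-\bar Z_2e_3^+,&X_4&=-e_2^-\bar Z_3e_4^+,\\
Z_1&=\bar Z_1\bar Z_3,&Z_2&=\bar Z_2\bar Z_4,&Z_3&=\bar Z_3,&Z_4&=\bar Z_4,
\end{align*}
so $g_1=5$ in place of $7$. For $n=100$ the proposition gives $g_1\le38$ in place of $199$.

\subsection{Grade analysis}\label{lower}
The idea is to expand the blades of highest grade in Pauli strings. If local gates have low grade, only strings of large weight can occur in this expansion. Such strings anticommute with many local gates, and this in turn forces local gates to have high grade.

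\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Take any encoding in $\C_{2n}$ and lift it. Throughout the proof, grades are lifted grades. Put $M=|V|=2n+1$. For $b\in V$, define the self-adjoint unitary blade
\[
\Gamma_b=i^n\gamma_{V\setminus\{b\}} .
\]
By \eqref{comm}, an even blade $\gamma_S$ anticommutes with $\Gamma_b$ exactly when $b\in S$. Expand
\[
\Gamma_b=\sum_Pc_{b,P}P,\qquad\sum_P|c_{b,P}|^2=1,
\]
in Pauli strings. Since $c_{b,P}=(P,\Gamma_b)$, we have
\begin{equation}\label{top}
c_{b,P}\ne0\quad\Longrightarrow\quad\gr P\ge 2n .
\end{equation}

Let $Q=\sum_SQ_S\gamma_S$ be a Pauli string, so that $\sum_S|Q_S|^2=1$. Define the sign $\chi(P,Q)$ by $PQ=\chi(P,Q)QP$. The number $[\Gamma_bQ\Gamma_bQ]_0$ equals both $(Q,\Gamma_bQ\Gamma_b)$ and $(\Gamma_b,Q\Gamma_bQ)$. Evaluating the first in blades and the second in strings gives
\[
1-2\sum_{S\ni b}|Q_S|^2=\sum_P|c_{b,P}|^2\chi(P,Q).
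\]
This is the usual expression of operator size through commutators; see \cite{RSS}. Summing over $b$, we obtain
\begin{equation}\label{size}
\sum_{b\in V}\sum_P|c_{b,P}|^2\,\frac{1-\chi(P,Q)}2=\sum_S|S|\,|Q_S|^2\le\gr Q .
\end{equation}

\emph{One qubit.} Let $k\le g_1+1$ be the largest lifted grade of the $3n$ gates $X_j,Y_j,Z_j$. Then $\gr P\le kw(P)$, so \eqref{top} gives $w(P)\ge2n/k$ whenever $c_{b,P}\neq0$. A string $P$ anticommutes with exactly $2w(P)$ of these gates. Summing \eqref{size} over all of them gives
\[
M\cdot\frac{4n}{k}\le3nk .
\]
Thus $k^2\ge(8n+4)/3$, which proves the lower bound in \eqref{m1}.

\emph{The generators $X_j,Z_j$.} Now let $k$ be the largest lifted grade of these $2n$ elements. Up to a phase, a string $P$ is a product of some number $v$ of distinct elements among them, and it anticommutes with exactly $v$ of them. By \eqref{top}, $v\ge2n/k$ whenever $c_{b,P}\ne0$. Summing \eqref{size} gives $M\cdot2n/k\le2nk$. Thus $k^2\ge2n+1$, which proves the lower bound in \eqref{m3}.

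\emph{Several qubits.} Let $k\le g_m+1$ be the largest lifted grade of a string of weight at most $m$, and put $\theta=m\sqrt{2/(3n)}$. We claim that
\begin{equation}\label{claim}
k\ge\frac{\theta M}{1+3\theta}.
\end{equation}
This is clear if $k\ge M/3$, so assume $k<M/3$. A string of weight $w$ has grade at most $\lceil w/m\rceil k$. By \eqref{top} and $k\ge1$, every string with $c_{b,P}\ne0$ has weight
\[
w\ge m\Big(\frac{2n}{k}-1\Big)\ge\frac{m(M-2k)}{k}=:w_0 .
\]

Multiply $m$ independent, uniformly random elements of the set of $3n$ gates $X_j,Y_j,Z_j$. Up to a phase, the result is a string $Q$ of weight at most $m$. For a fixed $P$ of weight $w\geq w_0$, the mean of $\chi(P,Q)$ is
\[
\Big(1-\frac{4w}{3n}\Big)^m\le\max\Big\{e^{-4mw_0/(3n)},\ \frac13\Big\}.
\]
The second alternative covers a negative base, whose absolute value is at most $1/3$ because $w\le n$. Averaging \eqref{size} over $Q$ shows that $1-2k/M$ is at most this maximum. Since $1-2k/M>1/3$, it is at most the exponential. Therefore
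\[
\frac{4m^2(M-2k)}{3nk}=\frac{4mw_0}{3n}\le\ln\frac{M}{M-2k}\le\frac{2k}{M-2k}.
\]
This says that $\theta(M-2k)\le k$, which implies \eqref{claim}. Finally, $\theta M\ge m\sqrt{8n/3}$ and $3\theta=m\sqrt{6/n}$. This proves the lower bound in \eqref{m2}.
\end{proof}

\subsection{The optimal encoding}\label{upper}
By Lemma \ref{cover}, we must write the complete graph on $2n+1$ points as a sum modulo $2$ of exactly $n$ small complete tripartite graphs. We cut the points into about $\sqrt{6n}$ cells. The edges inside the cells already use up all $n$ pairs. The edges between cells split into nearly $n$ tripartite graphs of the right size, and we merge each of these into a pair that is already present. The first lemma shows that merging costs no new pairs. The second keeps the resulting corrections small.

Partition $\{1,\dots,2n\}$ into $t$ nonempty sets of even size, called \emph{cells}, and order them. In each cell $u$ choose a point $p_u$, and put
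\[
u^\circ=u\setminus\{p_u\},\qquad y_u=\{0,p_u\}.
\]
Choose a symplectic basis of each $E(u^\circ)$. Together these bases consist of $\sum_u(|u|-2)/2=n-t$ \emph{local pairs} $(x_h,z_h)$.

\begin{lemma}\label{merge}
Attach to each local pair two sums of cells, $\alpha_h=\sum_u\alpha_{hu}u$ and $\beta_h=\sum_u\beta_{hu}u$, with coefficients in $\F_2$. Suppose that
\begin{equation}\label{between}
\sum_h\alpha_h\wedge\beta_h=\sum_{u<v}u\wedge v .
\end{equation}
Put $d_u=\sum_h(\alpha_{hu}z_h+\beta_{hu}x_h)$. Then the $n$ pairs
\begin{equation}\label{pairs}
(x_h+\alpha_h,\ z_h+\beta_h),\qquad(u,\ y_u+d_u)
\end{equation}
form a symplectic basis of $E(V)$, where $V=\{0,\dots,2n\}$.
\end{lemma}

\begin{proof}
The matrix $u\wedge y_u$ consists of the edges from $0$ to $u$ and the edges from $p_u$ to $u^\circ$. Applying Lemma \ref{cover} to each $u^\circ$, we get
\[
K_V=\sum_{u<v}u\wedge v+\sum_uu\wedge y_u+\sum_hx_h\wedge z_h .
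\]
On the other hand, by bilinearity,
\[
\sum_h(x_h+\alpha_h)\wedge(z_h+\beta_h)=\sum_hx_h\wedge z_h+\sum_h\alpha_h\wedge\beta_h+\sum_uu\wedge d_u .
\]
Add $\sum_uu\wedge(y_u+d_u)$ to both sides. The terms $u\wedge d_u$ cancel, and by \eqref{between} the right side becomes $K_V$. Now apply Lemma \ref{cover} to $V$.
\end{proof}

Fix an integer $\ell\ge4$. A \emph{window} is a set of $\omega=2\ell^2+1$ points.

\begin{lemma}\label{window}
For every window $W$, the space $E(W)$ has a symplectic basis $(x_{\mu\nu},z_{\mu\nu})$, indexed by $\mu,\nu\in\Z_\ell$, such that each of the $3\ell$ sets
\[
\xi_\mu=\sum_\nu x_{\mu\nu},\qquad
\eta_\nu=\sum_\mu z_{\mu\nu},\qquad
\zeta_\lambda=\sum_{\mu+\nu=\lambda}(x_{\mu\nu}+z_{\mu\nu})
\]
has six elements.
\end{lemma}

\begin{proof}
Start with any symplectic basis. Two of the listed vectors have product $0$ if they are of the same kind ($\xi$, $\eta$ or $\zeta$), and product $1$ otherwise. Suppose that $\sum a_\mu\xi_\mu+\sum b_\nu\eta_\nu+\sum c_\lambda\zeta_\lambda=0$. The coefficients of $x_{\mu\nu}$ and $z_{\mu\nu}$ give $a_\mu=c_{\mu+\nu}=b_\nu$ for all $\mu,\nu$. So the only nontrivial linear relation is that the sum of all $3\ell$ vectors is zero.

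List these vectors as $v_j$, $j\in\Z_{3\ell}$. Since $6\ell+3\le\omega$, we can choose in $W$ three points $p,p',p''$ and $3\ell$ two-element sets $\pi_j$, all mutually disjoint. Let $\varepsilon_j$ be $\{p,p'\}$, $\{p',p''\}$ or $\{p,p''\}$, according to the kind of $v_j$. Put
\[
v_j'=\pi_j+\pi_{j+1}+\varepsilon_j .
\]
Each $v_j'$ has six elements, and $v'_j\cdot v'_l=\varepsilon_j\cdot\varepsilon_l=v_j\cdot v_l$. In a linear relation among the $v_j'$, the sets $\pi_j$ force all coefficients to be equal, and the sum of all $v_j'$ is indeed zero.

Hence $v_j\mapsto v_j'$ defines a linear bijection between two subspaces of $E(W)$ that preserves the form. Witt's theorem states that any such bijection between subspaces of a nondegenerate alternating space, over any field, extends to an isometry of the whole space \cite[Chapter 7]{Taylor}. The image of the initial basis under this isometry has the required property.
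\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
By enlarging $C$, we may assume that $n$ is large. Put $\ell=\lceil n^{1/8}\rceil$. We use $t=q\ell$ cells, arranged in $q$ \emph{groups} of $\ell$ cells, where $q$ is chosen below. Each cell has size $2\lfloor n/t\rfloor$ or $2\lceil n/t\rceil$. Let $a$ be the largest cell size.

In each $u^\circ$ choose $\lfloor(|u|-1)/\omega\rfloor$ disjoint windows, and give each the basis of Lemma \ref{window}. The spaces $E(W)$ of these windows are nondegenerate and mutually orthogonal. Their bases therefore extend to a symplectic basis of $E(u^\circ)$. This fixes the local pairs.

\emph{Step 1: the attachment.} For $q\equiv1\pmod6$ there is a Steiner triple system on the groups \cite{Kirkman}. This is a family of $q(q-1)/6$ triples that contains each pair of groups exactly once. Reserve a separate window for each triple and for each group. Step 3 checks that there are enough windows.

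Consider a triple whose three groups consist of the cells $u_\mu$, $u'_\nu$ and $u''_\lambda$, with indices in $\Z_\ell$. To the pair $(x_{\mu\nu},z_{\mu\nu})$ of its window attach
\[
\alpha_{\mu\nu}=u'_\nu+u''_{\mu+\nu},\qquad\beta_{\mu\nu}=u_\mu+u''_{\mu+\nu}.
\]
Then
\[
\alpha_{\mu\nu}\wedge\beta_{\mu\nu}=u_\mu\wedge u'_\nu+u_\mu\wedge u''_{\mu+\nu}+u'_\nu\wedge u''_{\mu+\nu}.
\]
As $(\mu,\nu)$ varies, any two cells from different groups of the triple occur together exactly once.

For each of the $\binom\ell2$ choices of cells $u<v$ within one group, attach $(\alpha_h,\beta_h)=(u,v)$ to a separate pair in the window of that group. For all remaining local pairs put $\alpha_h=\beta_h=0$. Now \eqref{between} holds, so \eqref{pairs} is a symplectic basis.

\emph{Step 2: the widths.} An unchanged local pair lies in one cell, so its width is at most $a$. A changed pair starts inside one window, and each of $\alpha_h$, $\beta_h$, $\alpha_h+\beta_h$ is a union of at most two cells. Its width is therefore at most $2a+\omega$.

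The window of a triple contributes $\xi_\mu$ to $d_{u_\mu}$, $\eta_\nu$ to $d_{u'_\nu}$, and $\zeta_\lambda$ to $d_{u''_\lambda}$. The window of a group contributes a subset of itself to $d_u$ for each cell $u$ of that group. Every group lies in $(q-1)/2$ triples, so Lemma \ref{window} gives $|d_u|\le3(q-1)+\omega$. The pair $(u,y_u+d_u)$ thus has width at most $a+3q+\omega$. Altogether, every width is at most
\begin{equation}\label{width}
\max\{2a,\ a+3q\}+\omega .
\end{equation}

\emph{Step 3: the parameters.} Put $T=\sqrt{6n}$. Let $q$ be the largest integer with $q\equiv1\pmod6$ and $t=q\ell\le T-6\ell^2$. We need $q(q-1)/6+q=q(q+5)/6$ windows, so it suffices that every cell contains $\lceil(q+5)/(6\ell)\rceil$ of them. Since $t\le\sqrt6\,\ell^4$ and $\ell\ge4$,
\[
\omega\Big\lceil\frac{q+5}{6\ell}\Big\rceil+3
\le\frac t3+\frac t{6\ell^2}+2\ell+2\ell^2+4
\le\frac t3+4\ell^2 .
\]
On the other hand,
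\[
|u^\circ|+3\ge\frac{2n}t=\frac{T^2}{3t}\ge\frac{2T-t}3\ge\frac t3+4\ell^2 .
\]
So there are enough windows.

We have $t=T-O(\ell^2)$, and hence $a\le 2n/t+2=T/3+O(n^{1/4})$. Also $\omega=O(n^{1/4})$, and $3q=O(n^{3/8})$ is smaller than $a$ for large $n$. The bound \eqref{width} is therefore
\[
\tfrac23T+O(n^{1/4})=\sqrt{8n/3}+O(n^{1/4}).
\]
Undoing the lift does not increase grades. This proves the upper bound in \eqref{m1}, and the one in \eqref{m2} follows from $g_m\le mg_1$.

\emph{Step 4: the generators $X_j,Z_j$ alone.} Replace the triples by all pairs of groups. For two groups with cells $u_\mu$ and $u'_\nu$, attach $\alpha_{\mu\nu}=u'_\nu$ and $\beta_{\mu\nu}=u_\mu$ in a window reserved for them. Treat the cells within a group as before. Then \eqref{between} holds again, and $|d_u|\le6(q-1)+\omega$. Both members of every pair in \eqref{pairs} have size at most $\max\{a,6q\}+\omega$.

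Now put $T=\sqrt{2n}$ and $q=\lfloor(T-2\ell^2)/\ell\rfloor$. We need $q(q+1)/2$ windows. They are available, because $t\le\sqrt2\,\ell^4$ gives
\[
\omega\Big\lceil\frac{q+1}{2\ell}\Big\rceil+3
\le t+\frac t{2\ell^2}+\ell+2\ell^2+5
\le t+4\ell^2\le 2T-t\le\frac{2n}t\le|u^\circ|+3 .
\]
Finally, $a=T+O(n^{1/4})$ and $6q=O(n^{3/8})$. This proves the upper bound in \eqref{m3}.
\end{proof}

\section{Algebras with additional generators}

With three vectors per qubit, as in \cite{SCH}, every Pauli gate can be a bivector. The next theorem covers the range between that case and QCA.

\begin{thm}\label{trade}
Let $0\le r<n$ and $\rho=r+1$. Let $\kappa^{\mathrm{bl}}(n,r)$ be the least value of $g_1$ among blade encodings of $n$ qubits in $\C_{2n+r}$. Then
\[
\sqrt{\frac{8n+4\rho}{3\rho}}-1\le\kappa^{\mathrm{bl}}(n,r)\le\sqrt{\frac{8n}{3\rho}}+O\Big(\Big(\frac n\rho\Big)^{1/4}\Big),
\]
with an absolute implied constant.
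\end{thm}

\begin{proof}
The lift has $M=2n+\rho$ points. For the upper bound, write $n=n_1+\dots+n_\rho$ with $1\le n_l\le\lceil n/\rho\rceil$, and split $V$ into sets of sizes $2n_l+1$. On each set use the basis from Section \ref{upper}. Even sets in different parts are orthogonal, so the union of these bases is a symplectic system of $n$ pairs with the stated width.

For the lower bound, take a symplectic system of $n$ pairs of width at most $k$, and put $\Omega=\sum_jx_j\wedge z_j$. This symmetric matrix has zero diagonal, so it is the adjacency matrix of a graph $G$ on $V$. It is also a projection onto the span of the system, which has dimension $2n$. Hence $\mathrm{Id}+\Omega$ has rank $\rho$.

An independent set of $G$ gives an identity submatrix of $\mathrm{Id}+\Omega$, so it has at most $\rho$ points. This is the rank bound of Haemers \cite{Haemers}. By Tur\'an's theorem \cite{Turan}, a graph on $M$ points with independence number at most $\rho$ has at least $M(M-\rho)/(2\rho)=nM/\rho$ edges.

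The tripartite graph $x_j\wedge z_j$ has $(|x_j|+|z_j|+|x_j+z_j|)/2\le3k/2$ points, and so at most $3k^2/4$ edges. Every edge of $G$ lies in one of these $n$ graphs. Thus $3nk^2/4\ge nM/\rho$, that is, $k^2\ge(8n+4\rho)/(3\rho)$. The lift raises grades by at most $1$, which completes the proof.
\end{proof}

Solving for $r$ gives the following form of the result. If $k\to\infty$ and $k=o(\sqrt n)$, then the least number of generators that admits a blade encoding with $g_1\le k$ is
\[
2n+\Big(\frac83+o(1)\Big)\frac n{k^2}.
\]

\section{Applications}

\subsection{Quantum game theory}
The protocol of Eisert, Wilkens and Lewenstein \cite{EWL} is treated in \cite{QCA} for two players. In its $n$-player form \cite{BH}, each player applies a one-qubit gate between $\hat J$ and $\hat J^\dagger$, where
\[
\hat J=\cos\frac\tau2+i\sin\frac\tau2\;\sigma_x\otimes\cdots\otimes\sigma_x
\]
and $\tau$ measures the entanglement. In the encoding \eqref{jw}, a strategy of the last player can have grade $2n-1$.

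Use instead Proposition \ref{stride} with the even number $s=2\lceil\sqrt n/2\rceil$, for $n\ge2$. Every strategy of every player then has grade less than $4\sqrt n+4$. The product of all $X_j$ telescopes:
\[
X_1\cdots X_n=\bar X_{n-s+1}\cdots\bar X_n=(-1)^{s/2}\prod_{l=1}^{s/2}e^-_{n-2l+1}e^+_{n-2l+2}.
\]
So $\hat J$ has grade at most $s<\sqrt n+2$, although it acts on all qubits. Every gate of the protocol thus has grade $O(\sqrt n)$. By \eqref{m1}, this order cannot be improved if the players may use all of $SU(2)$.

\subsection{Anticommuting Pauli strings}
As in \cite{SVZ}, the \emph{load} of a qubit in a family of Pauli strings is the number of strings that act nontrivially on it. In the ternary-tree family, the root qubit carries every string. The construction of Section \ref{upper} spreads the load optimally.

\begin{cor}
Among families of $2n+1$ pairwise anticommuting Pauli strings on $n$ qubits, the least possible maximal load is $\sqrt{6n}+O(n^{1/4})$.
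\end{cor}

\begin{proof}
The lower bound is a pair count, as in \cite{SVZ}. Each of the $n(2n+1)$ pairs of strings has different nontrivial factors on some qubit. A qubit of load $L$ accounts for at most $L^2/3$ pairs. So some qubit has $L^2\ge6n+3$.

For the upper bound, take the lifted blade encoding that attains \eqref{m1}. In it, each $\Gamma_b$ is a Pauli string up to sign, and these $2n+1$ strings pairwise anticommute by \eqref{comm}. The string $\Gamma_b$ acts nontrivially on qubit $j$ exactly when $b\in x_j\cup z_j$. The size of this set is at most $3/2$ times the width of $(x_j,z_j)$, hence at most $\sqrt{6n}+O(n^{1/4})$.
\end{proof}

\section{Future work}
Two mathematical questions remain. The first is the size of the second-order term in \eqref{m1}. The second is whether the lower bound of Theorem \ref{trade} holds for arbitrary multivectors when $r>0$. We have proved this only for $r=0$, which is the case of QCA.

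The formulas of Proposition \ref{stride} are written in the Witt basis and need no change to the definition of the algebra, so they are natural candidates for predefined gates in \textit{GAALOP}. We have not implemented them, and we make no claim about running times.

\begin{thebibliography}{99}

\bibitem{AT} Y. Amraoui, Z. Toffano, \emph{Geometric algebra quantum gate decomposition}, arXiv:2606.12480 (2026).

\bibitem{BH} S. C. Benjamin, P. M. Hayden, \emph{Multiplayer quantum games}, Phys. Rev. A 64 (2001), 030301.

\bibitem{BK} S. B. Bravyi, A. Yu. Kitaev, \emph{Fermionic quantum computation}, Ann. Phys. 298 (2002), 210--226.

\bibitem{Odd} C. Buchanan, A. Clifton, E. Culver, P. Frankl, J. Nie, K. Ozeki, P. Rombach, M. Yin, \emph{On odd covers of cliques and disjoint unions}, arXiv:2408.08598 (2024).

\bibitem{EWL} J. Eisert, M. Wilkens, M. Lewenstein, \emph{Quantum games and quantum strategies}, Phys. Rev. Lett. 83 (1999), 3077--3080.

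\bibitem{Haemers} W. Haemers, \emph{On some problems of Lov\'asz concerning the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 231--232.

\bibitem{QRA} J. Hrdina, D. Hildenbrand, A. N\'avrat, C. Steinmetz, R. Alves, C. Lavor, P. Va\v{s}\'ik, I. Eryganov, \emph{Quantum Register Algebra: the mathematical language for quantum computing}, arXiv:2208.02608 (2022).

\bibitem{QCA} J. Hrdina, D. Hildenbrand, O. Rettig, \emph{Quantum Computing Algebra (QCA), the theory and implementation}, arXiv:2606.17621 (2026).

\bibitem{HNV} J. Hrdina, A. N\'avrat, P. Va\v{s}\'ik, \emph{Quantum computing based on complex Clifford algebras}, arXiv:2201.02246 (2022).

\bibitem{JKMN} Z. Jiang, A. Kalev, W. Mruczkiewicz, H. Neven, \emph{Optimal fermion-to-qubit mapping via ternary trees with applications to reduced quantum states learning}, Quantum 4 (2020), 276.

\bibitem{JW} P. Jordan, E. Wigner, \emph{\"Uber das Paulische \"Aquivalenzverbot}, Z. Phys. 47 (1928), 631--651.

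\bibitem{Kirkman} T. P. Kirkman, \emph{On a problem in combinations}, Cambridge and Dublin Math. J. 2 (1847), 191--204.

\bibitem{Bonsai} A. Miller, Z. Zimbor\'as, S. Knecht, S. Maniscalco, G. Garc\'ia-P\'erez, \emph{Bonsai algorithm: grow your own fermion-to-qubit mappings}, PRX Quantum 4 (2023), 030314.

\bibitem{RSS} D. A. Roberts, D. Stanford, A. Streicher, \emph{Operator growth in the SYK model}, J. High Energy Phys. 06 (2018), 122.

\bibitem{SVZ} J. Slote, A. Volberg, H. Zhang, \emph{Tightness of and counterexamples to several quantum estimates}, arXiv:2608.04411 (2026).

\bibitem{SCH} S. S. Somaroo, D. G. Cory, T. F. Havel, \emph{Expressing the operations of quantum computing in multiparticle geometric algebra}, arXiv:quant-ph/9801002 (1998).

\bibitem{SW} M. Steudtner, S. Wehner, \emph{Lowering qubit requirements for quantum simulations of fermionic systems}, arXiv:1712.07067 (2017).

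\bibitem{Taylor} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem{Turan} P. Tur\'an, \emph{On an extremal problem in graph theory} (in Hungarian), Mat. Fiz. Lapok 48 (1941), 436--452.

\bibitem{Vl} A. Yu. Vlasov, \emph{Clifford algebras, Spin groups and qubit trees}, arXiv:1904.09912 (2019).

\end{thebibliography}
\end{document}
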